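\documentclass[sort&compress]{elsarticle}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathtools}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newdefinition{definition}{Definition}
\newdefinition{remark}{Remark}
\newdefinition{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newproof{proof}{Proof}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\eqdef}{\triangleq}
\newcommand{\splt}{\diamond}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{On Lattice Tilings by $\cB(n,2,1,0)$ and $\cB(n,2,2,0)$:\\ A Short Proof of the Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
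  Wei and Schwartz classified the lattice tilings of $\Z^n$ by the
  limited-magnitude balls $\cB(n,2,1,0)$ and $\cB(n,2,2,0)$. Their
  proof relies on computer searches and on the classification of
  perfect codes in the Hamming metric.

  We give one short proof for both balls that needs neither. It
  consists of a second-moment inequality and a congruence in a group
  ring. The list of groups we obtain includes $\Z_4\times\F_2^2$, which
  the original statement excludes in error.
\end{abstract}

\maketitle

\section{Introduction}

The charge levels of a block of flash-memory cells form a vector of
integers, and a typical error moves a few of these levels by a small
amount \cite{CasSchBohBru10}. If at most $t$ of $n$ levels change, each
rising by at most $k_+$ or falling by at most $k_-$, then the error
lies in the ball
\[ \cB(n,t,k_+,k_-)\eqdef\{\vx\in\Z^n \mid -k_-\leq x_i\leq k_+
   \text{ for all $i$, and } \wt(\vx)\leq t\},\]
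where $\wt$ is the Hamming weight. A perfect linear code for this
channel is a lattice tiling of $\Z^n$ by the ball. Each such lattice
$\Lambda$ has a finite quotient group $\Z^n/\Lambda$, which the tiling
is said to split.

For the long history of the case $t=1$, see \cite{SteSza94}. Wei and
Schwartz \cite{WeiSch22} studied $t\geq2$, and the culmination of their
paper is a classification of the dimensions and groups that occur for
$\cB(n,2,1,0)$ and $\cB(n,2,2,0)$ \cite[Theorems 13 and 14]{WeiSch22}.
They count coincidences among differences to show that the group has
many elements of order $2$ or $3$, respectively. For $\cB(n,2,2,0)$ this
count is decisive only when $n\geq30$. The smaller dimensions require
further arguments, including computer searches in ten groups and a
theorem of Buzaglo and Etzion \cite{BuzEtz13}. For both balls,
elementary Abelian groups are handled by the classification of perfect
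codes. Bajnok, Berson, and Just \cite{BajBerJus22} treated
$\cB(n,2,1,0)$ in the language of perfect restricted $2$-bases, using
the Ramanujan--Nagell theorem and a computer search in four groups.
Later work concerns other balls, such as $\cB(n,2,1,1)$
\cite{ZhaLiaGe23}, and $\cB(n,2,3,0)$ and $\cB(n,2,k,k-1)$ with
$k\geq2$ \cite{LeuTaoWanZha25}.

Our aim is a proof of the whole classification that is short and can be
checked by hand. We show that, for $n\geq3$, the ball $\cB(n,2,1,0)$
lattice-tiles $\Z^n$ exactly when $n\in\{3,5\}$, with the groups
$\Z_7$, $\F_2^4$, and $\Z_4\times\F_2^2$. The ball $\cB(n,2,2,0)$ does
so exactly when $n\in\{3,11\}$, with the groups $\Z_{19}$ and $\F_3^5$.
This differs from the arXiv version of \cite{WeiSch22} in one entry:
Theorem~13 there excludes $\Z_4\times\F_2^2$ on the strength of a
computer search. That assertion is false, as a set found in
\cite{BajBerJus22} shows (see Example~\ref{ex:five}). All the other
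assertions of the two theorems are proved here.

We keep the plan of \cite{WeiSch22}, namely, to bound the number of
elements of order $2$ or $3$ from below. The simplification comes from
replacing the case analysis of coincidences by a single inequality,
Lemma~\ref{lem:pairs}, which reads the same for both balls. For
$\cB(n,2,1,0)$ it recovers the bound of \cite{WeiSch22}. For
$\cB(n,2,2,0)$ it raises the bound from $(2n^2-19n-11)/2$ to $n^2-3n$,
which is enough to make every search unnecessary. The tools themselves
are standard. Group-ring equations and their reduction modulo primes
were applied to tilings in \cite{LeuZho20,ZhaLiaGe23}. The divisibility
property behind Lemma~\ref{lem:elementary} is familiar from the theory
of difference sets and partial difference sets \cite{Ma94}, and we prove
the instance we need. The only result we use without proof is the
existence of the ternary Golay code, and it serves only to supply an
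example.

Section~\ref{sec:prelim} sets up splittings and the group-ring equation.
Section~\ref{sec:tiling} lists the five examples, and
Section~\ref{sec:notiling} proves that no other group occurs.
Section~\ref{sec:conclude} contains closing remarks.

\section{Preliminaries}
\label{sec:prelim}

From now on $n\geq3$, $k\in\{1,2\}$, and $p\eqdef k+1$, so $p$ is a
prime. We abbreviate $\cB\eqdef\cB(n,2,k,0)$, and set
\[ N\eqdef\abs{\cB}=
  \begin{cases}
    (n^2+n+2)/2 & \text{if $k=1$,}\\
    2n^2+1 & \text{if $k=2$.}
  \end{cases}\]
Groups are Abelian and written additively, $\F_p^r$ stands for the
additive group of that vector space, and $\ve_i$ is the $i$-th unit
vector.

\subsection{Lattice Tiling and Group Splitting}

The ball $\cB$ \emph{tiles} $\Z^n$ by a subgroup $\Lambda\subseteq\Z^n$
if its translates by the elements of $\Lambda$ partition $\Z^n$. We then
say that $\cB$ \emph{lattice-tiles} $\Z^n$. The following notion is
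taken from \cite{WeiSch22}.

\begin{definition}
  Let $G$ be a group, $S=\{s_1,\dots,s_n\}\subseteq G$, and
  $M\eqdef\{1,\dots,k\}$. We write $G=M\splt_2S$, and call this a
  \emph{$2$-splitting} of $G$, if the homomorphism $\phi:\Z^n\to G$
  given by $\phi(\vx)\eqdef\sum_i x_is_i$ maps $\cB$ bijectively onto
  $G$.
\end{definition}

A subgroup $\Lambda$ gives a tiling precisely when each of its cosets
contains one point of $\cB$. Thus a tiling gives a $2$-splitting of
$\Z^n/\Lambda$, with $s_i=\ve_i+\Lambda$, and a $2$-splitting gives a
tiling by $\ker\phi$. In particular, a split group has order $N$.

\subsection{The Group-Ring Equation}

We write elements of the group ring $\Z[G]$ as $A=\sum_{g\in G}a_gX^g$,
where $X^gX^h=X^{g+h}$ and $X^0=1$. A subset of $G$ is identified with
the sum of $X^g$ over its elements. For $j\in\Z$ let
$A^{(j)}\eqdef\sum_g a_gX^{jg}$. We let $\langle\cdot,\cdot\rangle$ be
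the standard inner product of coefficient vectors, and
$\norm{A}^2\eqdef\langle A,A\rangle$. Then $\langle A,G\rangle$ is the
sum of the coefficients of $A$, and $AG=\langle A,G\rangle G$. For a
prime $\ell$, the Frobenius map gives $A^\ell\equiv A^{(\ell)}\pmod\ell$.

Given a $2$-splitting $G=M\splt_2S$, define
\[ T\eqdef\{0\}\cup\{as \mid a\in M,\ s\in S\},\qquad
   m\eqdef\abs{T}=kn+1.\]
Consider the sums of the two-element subsets of $T$. The subsets
$\{0,as_i\}$ and $\{as_i,bs_j\}$, with $a,b\in M$ and $i\neq j$,
correspond to the non-zero points of $\cB$. Their sums therefore give
each non-zero element of $G$ once. The only other subsets are the
$\{s,2s\}$ when $k=2$, and these have sums $3s$. Since $T^2-T^{(2)}$
counts every two-element subset twice,
\begin{equation}
  \label{eq:square}
  T^2=2G+D,\qquad\text{where}\quad D\eqdef
  \begin{cases}
    S^{(2)}-1 & \text{if $k=1$,}\\
    T^{(2)}-2+2S^{(3)} & \text{if $k=2$.}
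  \end{cases}
\end{equation}

\section{Construction of Lattice Tilings}
\label{sec:tiling}

All the splittings in this section are known. We list them to make the
classification complete.

\begin{example}[\cite{BuzEtz13}]
  \label{ex:three}
  Let $n=3$. For $k=1$, take $S=\{1,2,4\}\subseteq\Z_7$, whose pairwise
  sums are $3,5,6$. For $k=2$, take $S=\{1,7,11\}\subseteq\Z_{19}$. The
  multiples of its elements form the sets $\{1,2\}$, $\{7,14\}$, and
  $\{11,3\}$. The pairwise sumsets of these are $\{8,9,15,16\}$,
  $\{4,5,12,13\}$, and $\{6,10,17,18\}$. In both groups each non-zero
  element has appeared once.
\end{example}

\begin{example}[\cite{WeiSch22,BajBerJus22}]
  \label{ex:five}
  Let $k=1$ and $n=5$. In $\F_2^4$, take the four unit vectors and the
  all-one vector $\One$. The vectors of weights $1,2,3,4$ are then
  $\ve_i$, $\ve_i+\ve_j$, $\One+\ve_i$, and $\One$. In
  $\Z_4\times\F_2^2$, writing $abc$ for $(a,b,c)$, take
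  \[ S=\{200,\ 300,\ 101,\ 110,\ 111\}.\]
  Its pairwise sums are
  \[ 100,\ 301,\ 310,\ 311,\ 001,\ 010,\ 011,\ 211,\ 210,\ 201,\]
  which are the other ten non-zero elements of the group.
\end{example}

\begin{example}[\cite{WeiSch22}]
  \label{ex:eleven}
  Let $k=2$ and $n=11$. The ternary Golay code is a linear $[11,6,5]$
  code over $\F_3$ \cite{MacSlo78}. Let $S\subseteq\F_3^5$ consist of
  the columns of one of its parity-check matrices. If two points of
  $\cB$ have the same image under $\phi$, then their difference reduces
  modulo $3$ to a codeword of weight at most $4$. That codeword is zero,
  so the points are equal. As $N=243$, we have a $2$-splitting of
  $\F_3^5$.
\end{example}

\section{Nonexistence Results}
\label{sec:notiling}

In the three lemmas below we fix a $2$-splitting $G=M\splt_2S$ with
$\abs{S}=n$, and let
\[ H\eqdef\{g\in G \mid pg=0\}.\]
The first two lemmas show that the subgroup $H$ is large. The third
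settles the case $H=G$.

\begin{lemma}
  \label{lem:pairs}
  There are at least $n(n-3)$ ordered pairs $(s,s')$ of distinct
  elements of $S$ with $ps=ps'$.
\end{lemma}

\begin{proof}
  Let $c\eqdef\norm{S^{(p)}}^2$. This is the number of pairs
  $(s,s')\in S\times S$ with $ps=ps'$, including the $n$ pairs with
  $s=s'$. We must show that $c\geq n^2-2n$.

  Let $\rho(g)$ be the number of pairs $(a,b)\in T\times T$ with
  $a-b=g$. The equations $a-b=a'-b'$ and $a+b'=a'+b$ have the same
  solutions, so $\sum_g\rho(g)^2=\norm{T^2}^2$. Summing coefficients in
  \eqref{eq:square} gives $\langle D,G\rangle=m^2-2N$, and hence
  \[ \sum_{g\in G}\rho(g)^2=\norm{2G+D}^2=4N+4(m^2-2N)+\norm{D}^2.\]
  On the other hand, $\rho(0)=m$ and $\sum_{g\neq0}\rho(g)=m^2-m$. Every
  integer $r$ satisfies $(r-2)(r-3)\geq0$, that is, $r^2\geq5r-6$.
  Applying this to $\rho(g)$ for all $g\neq0$ gives
  \[ \sum_{g\in G}\rho(g)^2\geq m^2+5(m^2-m)-6(N-1).\]
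  Comparing the last two displays,
  \begin{equation}
    \label{eq:moment}
    \norm{D}^2\geq2m^2-5m+6-2N=
    \begin{cases}
      n^2-2n+1 & \text{if $k=1$,}\\
      4n^2-2n+1 & \text{if $k=2$.}
    \end{cases}
  \end{equation}

  If $k=1$, then $\norm{D}^2=c-2\langle S^{(2)},1\rangle+1\leq c+1$. If
  $k=2$, then $N$ is odd, so doubling is injective on $G$. Thus
  $F\eqdef T^{(2)}-2$ has $2n+1$ non-zero coefficients, all equal to
  $\pm1$. The coefficients of $S^{(3)}$ are non-negative and sum to $n$,
  so
  \[ \norm{D}^2=\norm{F}^2+4\langle F,S^{(3)}\rangle+4c\leq(2n+1)+4n+4c.\]
  In either case \eqref{eq:moment} yields $c\geq n^2-2n$.
\qed\end{proof}

\begin{lemma}
  \label{lem:torsion}
  We have $\abs{H}\geq1+kn(n-3)/2$.
\end{lemma}

\begin{proof}
  Each pair in Lemma~\ref{lem:pairs} has its difference in
  $H\setminus\{0\}$. It suffices to show that an element of
  $H\setminus\{0\}$ is the difference of at most $2/k$ such pairs.
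  Suppose that $s_i-s_j=s_a-s_b\in H\setminus\{0\}$. Then
  \[ \phi(\ve_i+\ve_b)=\phi(\ve_a+\ve_j).\]
  If $k=2$, both arguments lie in $\cB$, so they are equal. As
  $i\neq j$, we get $(i,j)=(a,b)$.

  If $k=1$, the sets $\{i,j\}$ and $\{a,b\}$ must intersect, since
  otherwise the two arguments are distinct points of $\cB$. The common
  difference has order $2$, so it is unchanged when either pair is
  reversed. We may therefore assume $i=a$, and then $j=b$. Thus the
  difference determines the pair up to order.
\qed\end{proof}

\begin{lemma}
  \label{lem:elementary}
  If $H=G$, then $(k,n)$ is $(1,5)$ or $(2,11)$.
\end{lemma}

\begin{proof}
  Here $N$ is a power of $p$, and $S^{(p)}=n$. When $k=2$ we also have
  $T^{(2)}=T^{(-1)}=T$. So \eqref{eq:square} reads $T^2=2G+n-1$ for
  $k=1$, and $T^2=2G+T+2n-2$ for $k=2$. Define
  \[ (U,u)\eqdef
     \begin{cases}
       (T,\ n-1) & \text{if $k=1$,}\\
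       (2T-1,\ 8n-7) & \text{if $k=2$.}
     \end{cases}\]
  Then $U^2=u+2k^2G$ in both cases.

  Suppose that a prime $\ell\neq p$ divides $u$. Multiplication by
  $\ell$ acts on $G$ as plus or minus the identity, and $T=-T$, so
  $U^{(\ell)}=U$. Hence
  \[ U\equiv U^\ell=U^{\ell-2}U^2\equiv2k^2U^{\ell-2}G\pmod\ell.\]
  The right-hand side is an integer multiple of $G$, so all the
  coefficients of $U$ agree modulo $\ell$. This is impossible, since $U$
  has coefficient $1$ at $0$, and coefficient $0$ on the non-empty set
  $G\setminus T$.

  Thus $u$, like $N$, is a power of $p$. Since $u<N$, it divides $N$.
  For $k=1$ we have $2N=u(n+2)+4$, so $n-1$ divides $4$. This leaves
  $n=5$, because $n=3$ gives $N=7$, which is not a power of $2$. For
  $k=2$ we have $32N=u(8n+7)+81$, so $8n-7$ divides $81$. With $n\geq3$,
  this forces $n=11$.
\qed\end{proof}

The classification now follows by comparing $\abs{H}$ with $N$.

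\begin{theorem}
  \label{th:main}
  Let $n\geq3$.
  \begin{enumerate}
  \item
    $\cB(n,2,1,0)$ lattice-tiles $\Z^n$ if and only if $n\in\{3,5\}$.
    The groups that are $2$-split are exactly $\Z_7$ for $n=3$, and
    $\F_2^4$ and $\Z_4\times\F_2^2$ for $n=5$.
  \item
    $\cB(n,2,2,0)$ lattice-tiles $\Z^n$ if and only if $n\in\{3,11\}$.
    The groups that are $2$-split are exactly $\Z_{19}$ for $n=3$, and
    $\F_3^5$ for $n=11$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The five groups are split by Examples~\ref{ex:three}--\ref{ex:eleven}.
  Conversely, let $G=M\splt_2S$. If $n=3$, then $N$ is the prime $7$ or
  $19$, which determines $G$. If $H=G$, then Lemma~\ref{lem:elementary}
  gives $G\cong\F_2^4$ with $(k,n)=(1,5)$, or $G\cong\F_3^5$ with
  $(k,n)=(2,11)$.

  Now assume $n\geq4$ and $H\neq G$. The index of $H$ is at least $p$,
  since $N$ is odd when $p=3$. By Lemma~\ref{lem:torsion},
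  \[ p\bigl(1+kn(n-3)/2\bigr)\leq N.\]
  This says $n^2-7n+2\leq0$ for $k=1$, and $n^2-9n+2\leq0$ for $k=2$.
  Hence $n\leq6$ and $n\leq8$, respectively. In addition, $\abs{H}$ is a
  power of $p$ dividing $N$, so it lies between the last two rows of the
  following table.
  \[
  \begin{array}{l|ccc|ccccc}
    & \multicolumn{3}{c|}{k=1} & \multicolumn{5}{c}{k=2}\\
    \hline
    n & 4 & 5 & 6 & 4 & 5 & 6 & 7 & 8\\
    N & 11 & 16 & 22 & 33 & 51 & 73 & 99 & 129\\
    \hline
    \text{lower bound of Lemma~\ref{lem:torsion}}
      & 3 & 6 & 10 & 5 & 11 & 19 & 29 & 41\\
    \text{largest power of $p$ dividing $N$}
      & 1 & 16 & 2 & 3 & 3 & 1 & 9 & 3
  \end{array}
  \]
  Only $(k,n)=(1,5)$ is possible. There $6\leq\abs{H}<16$, so
  $\abs{H}=8$. Thus $G$ has order $16$ and is a product of three
  non-trivial cyclic groups, that is, $G\cong\Z_4\times\F_2^2$.
\qed\end{proof}

\section{Conclusion}
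\label{sec:conclude}

Both classifications follow from the one equation \eqref{eq:square}. Its
second moment shows that $G$ is elementary Abelian outside a few small
dimensions, and its reduction modulo a prime determines $n$ in the
elementary case. The moment inequality is sharp: equality holds in
\eqref{eq:moment} for all five splittings of Section~\ref{sec:tiling},
where $\norm{D}^2$ equals $4$, $31$, $16$, $16$, and $463$, in order of
appearance.

Equation \eqref{eq:square} has an analogue for $\cB(n,2,k,0)$ with any
$k$, with further terms in $D$. It would be interesting to know whether
the same two steps handle larger $k$ with $k+1$ prime, a case not
covered by the results of \cite{LeuTaoWanZha25}.

\end{document}
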